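# The constrained Hamilton–Jacobi limit of individual-based models with competition and local extinction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a birth–death–mutation process with density-dependent rates, carrying capacity of order $K$ and mutations of size $1/\log K$, in any dimension. For all fitness landscapes outside a meagre null set, the logarithmic population profile converges at all positive times. The limit solves a Hamilton–Jacobi equation with two constraints: a ceiling due to competition and a floor due to extinction. An example shows that the exceptional set cannot be removed.

## 1. Known results and what is new

Champagnat, Méléard, Mirrahimi and Tran [1] gave the first direct derivation of a Hamilton–Jacobi equation from an individual-based model. They treated a uniformly supercritical branching process on a grid of the circle. Jeddi [2] treated grids of $\mathbb R$, for processes that are everywhere supercritical or everywhere (sub)critical.

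The strongest result known to me is [3], which allows the growth rate to change sign. Its Theorems 1.1–1.3 bound the population exponent, at a fixed time and in macroscopic windows, between two state-constrained variational problems. The two bounds agree almost everywhere after almost every constant shift of the initial exponent [3, Remark 1.6].

In all three papers individuals do not interact. Yet the Hamilton–Jacobi approach [4, 5, 6] was designed for populations regulated by competition. The authors of [3, §1.3] write down the equation they expect with competition and leave its derivation to future work. Different interacting models, under other scalings, are studied in [7, 8].

This paper derives that equation. The new results are:

- a limit theorem with nonlinear, trait-dependent competition and growth rates of either sign, with a uniqueness theorem for the limit (Theorem 1);
- convergence for all time, for generic landscapes and for viable concave models (Theorem 2);
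- two-sided bounds for arbitrary predictable rates, with no branching property, that are uniform in time and trait and hold down to single grid sites (Theorem 3).

Several ideas are borrowed. The positivity constraint along paths comes from [3, 9, 10]. Lemma 7 is a stochastic version of the BV estimate of [5, 6]. The integration by parts in Lemma 9 is that of Calvez and Lam [11], who proved uniqueness without an extinction threshold. Obtaining generic properties from semicontinuity and perturbation by a potential is in the spirit of Mañé [12]. Only textbook results are used without proof.

## 2. Model and results

### The model

The trait space $X$ is $\mathbb R^n$ or $\mathbb T^n$. On the torus, paths and displacements are lifted to $\mathbb R^n$. Put $\varepsilon=1/\log K$ and measure time in units of $\log K$. The population is a finite point measure $\nu_t$ on $X$, and the competition pressure is
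$$I^K_t=K^{-1}\int\psi\,d\nu_t .$$
An individual with trait $x$

- produces a clone at rate $b(x,I^K_{t-})/\varepsilon$;
- dies at rate $d(x,I^K_{t-})/\varepsilon$;
- produces a mutant with trait $x+\varepsilon z$ at rate $p(x)G_K(dz)/\varepsilon$.

Partition $X$ into half-open cubes of side $\ell_K$, called *cells*. Let $Q_K(x)$ be the cell containing $x$, and set
$$\beta^K(t,x)=\frac{\log(1+\nu_t(Q_K(x)))}{\log K}.$$
"W.h.p." means with probability tending to 1. A property holds "w.h.p. on $E$" if the probability that $E$ occurs and the property fails tends to 0.

**(A1) Mutations.** The function $p$ is Lipschitz and bounded, and $\inf p>0$. The probability measures $G_K,G$ satisfy, for all $q\in\mathbb R^n$,
$$\Lambda_K(q):=\int(e^{q\cdot z}-1)\,G_K(dz)\longrightarrow\Lambda(q):=\int(e^{q\cdot z}-1)\,G(dz)<\infty .$$
Moreover $G(e\cdot z>0)>0$ for every unit vector $e$.

**(A2) Cells.** We have $\ell_K\to0$, $\ell_K=K^{-o(1)}$, and one of the following:

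- (a) $\ell_K/\varepsilon\to\infty$;
- (b) $\ell_K/\varepsilon\to0$, and there are a ball $O$ and $c>0$ such that $G_K(Q)\ge c\,\mathrm{vol}(Q)$ for all half-open cubes $Q\subset O$ of side $\ell_K/\varepsilon$.

Case (b) holds when $G_K$ is the normalised discretisation of a continuous density on $(\ell_K/\varepsilon)\mathbb Z^n$. Then $\beta^K$ counts individuals at single sites, as in [1].

**(A3) Initial state.** There are a nonempty compact set $D$ and a continuous $u_0:D\to[0,\infty)$ with the following properties, where $\sup\emptyset=-\infty$. If $A$ is closed and $a>\sup_{A\cap D}u_0$, then $\nu_0(A)\le K^a$ w.h.p. If $U$ is open and $a<\sup_{U\cap D}u_0$, then $\nu_0(U)\ge K^a$ w.h.p.

**(A4) Competition.** The measure $G$ has mean zero. The functions $b\ge0$, $d\ge0$, $p$ and $\psi>0$ are $C^2$, and $b$ is bounded. The growth rate $R=b-d+p$ satisfies $\partial_IR\le-c_0<0$. For some constant $M_0$, $I_0^K\le M_0$ w.h.p. Finally, one of the following holds:

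- (P) $u_0>0$ on $D$;
- (S) $u_0$, extended by zero, is continuous on $X$ and has support $D$.

The basic example is logistic competition, $d=d_0(x)+c(x)I$, started from $K$ identical individuals.

### The limit problem

Define
$$\mathcal L(\lambda,v)=\sup_q\{q\cdot v-\lambda\Lambda(q)\},\qquad L(x,v)=\mathcal L(p(x),v).$$
A *path* is an absolutely continuous $f:[0,t]\to X$ with $f(0)\in D$. Given a growth rate $\rho(t,x)$, its *value* at time $s$ is
$$F_s(f)=u_0(f(0))+\int_0^s\big[\rho(\sigma,f(\sigma))-L(f(\sigma),\dot f(\sigma))\big]\,d\sigma .$$
The path is *admissible* if $F_s(f)\ge0$ for all $s\le t$, and *strict* if $F_s(f)>0$ for all $s\le t$.

Let $\beta^+_\rho(t,x)$ be the supremum of $F_t(f)$ over admissible paths with $f(t)=x$. Let $\beta^-_\rho(t,x)$ be the supremum over strict ones. Each is set to $0$ if there is no such path. When $\rho(t,x)=R(x,I(t))$ we write $F^I$ and $\beta_I^\pm$.

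**Definition.** A *weak solution* is a nondecreasing left-continuous function $I:(0,\infty)\to[0,\infty)$ such that, for all $t>0$,
$$\max_x\beta_I^-(t,x)\le1,\qquad\text{and}\qquad\max_x\beta^+_I(t,x)\ge1\ \text{ if }I(t)>0 .$$
We put $t^*=\sup\{t\ge0:\ \beta_I^+=\beta_I^-\text{ on }[0,t]\times X\}$.

**Theorem 1.** Assume (A1)–(A4).

(i) Weak solutions exist. For all $0<t_0<T$ and $\eta>0$, w.h.p. there is a weak solution $I$ with
$$\|I^K-I\|_{L^1(0,T)}\le\eta,\qquad \beta^-_I-\eta\le\beta^K\le\beta_I^++\eta\quad\text{on }[t_0,T]\times X .$$

(ii) The time $t^*$ does not depend on the weak solution, and all weak solutions agree on $(0,t^*)$. In case (P), $t^*>0$. Write $\beta=\beta^\pm_I$ up to time $t^*$. For finite $T$ with $0<t_0<T\le t^*$,
$$\|I^K-I\|_{L^1(0,T)}+\sup_{[t_0,T]\times X}|\beta^K-\beta|\longrightarrow0\quad\text{in probability.}\tag{1}$$

(iii) On $(0,t^*)\times X$ the function $\beta\ge0$ is continuous, and
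$$\begin{cases}\partial_t\beta=R(x,I(t))+p(x)\displaystyle\int(e^{-z\cdot\nabla\beta}-1)\,G(dz)&\text{in }\{\beta>0\}\text{ (viscosity sense)},\\[2mm] \max_x\beta\le1,\qquad I(t)\,(1-\max_x\beta)=0 .\end{cases}\tag{2}$$

With $u=\beta-1$, this is the system predicted in [3, §1.3], extended to periods spent below carrying capacity. As in [3], the state constraint is expressed by the variational formula.

The limit problem for $R(x,I)+\theta(x)$ makes sense for every $\theta\in C^2_b(X)$. It arises from the rates $b+\theta+\|\theta\|_\infty$ and $d+\|\theta\|_\infty$.

Fix a sequence $\chi_j\in C_c^\infty(X;[0,1])$ such that, whenever a compact set lies in an open set, some $\chi_j$ equals 1 on the first and is supported in the second.

**Theorem 2.** Assume (A1)–(A4). In each of the following cases $t^*=\infty$, so the weak solution is unique and (1) holds for every $T$.

(i) *Generic landscapes.* The growth rate is $R+\theta$, with $\theta$ outside a meagre subset of $C_b^k(X)$, for any fixed $k\ge2$. This subset is also null, in the following sense. If the $\xi_j$ are independent atomless random variables and $\theta=\sum_j\xi_j\chi_j$ converges a.s. in $C^k_b$, then $t^*=\infty$ a.s.

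(ii) *Concave landscapes.* Here $X=\mathbb R^n$, $p$ is constant, $D$ is convex, and $u_0$ and all $R(\cdot,I)$ are concave. In addition, some $x_0\in D$ has $u_0(x_0)>0$ and $R(x_0,0)\ge0$.

Section 8 gives smooth data satisfying (A1)–(A4) for which $\beta^K$ does not converge.

The probabilistic core is the next theorem. An *environment* is a bounded measurable function $\rho$ on $[0,T]\times X$ that is Lipschitz in $x$, uniformly in $t$.

**Theorem 3.** Assume (A1)–(A3). Replace $b,d$ by arbitrary predictable rates $b_t^K(x),d^K_t(x)\ge0$ that are bounded and Lipschitz in $x$, with deterministic constants independent of $K$ and $t$. Put $\rho^K=b^K-d^K+p$. For an environment $\rho$, let
$$E_\gamma=\Big\{\sup_{t\le T,\,x}\Big|\int_0^t\big(\rho_s^K(x)-\rho(s,x)\big)\,ds\Big|\le\gamma\Big\}.$$
For all $t_0\in(0,T)$ and $\eta>0$ there is $\gamma>0$ such that, w.h.p. on $E_\gamma$,
$$\beta^-_\rho-\eta\le\beta^K\le\beta^+_\rho+\eta\quad\text{on }[t_0,T]\times X .$$

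In the setting of [1] we have $X=D=\mathbb T$, $b>d$ and $u_0>0$. Resting paths gain value, because $L(x,0)\le p(x)$. Hence unconstrained optimal paths are strict, and $\beta^\pm_\rho$ is the classical viscosity solution. Theorem 3 thus recovers the limit of [1] at positive times, for normalised two-sided kernels. The polynomially small meshes also allowed in [1] are covered only with the larger cells (A2)(a).

## 3. Deterministic preliminaries

Constants $c,C$ may depend on the data and on $T$, but not on $K$ or on the small parameters. By (A1), $G_K\to G$ weakly and with all moments. By compactness of the unit sphere, there are $c_1,C_1>0$ such that
$$G_K(e\cdot z>c_1,\ |z|<C_1)\ge c_1\quad\text{for all unit vectors }e\text{ and large }K,\tag{3}$$
and likewise for $G$.

**Lemma 4.** For $\lambda\in[\inf p,\sup p]$, the function $\mathcal L$ is smooth, nonnegative, and convex and uniformly superlinear in $v$. The function $\log(1+\mathcal L)$ is Lipschitz in $(\lambda,v)$. In particular,
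$$1+L(y,w)\le e^{C(|x-y|+|v-w|)}(1+L(x,v)).\tag{4}$$
If $G$ has mean zero, then
$$L(x,v)\ge c\min(|v|,|v|^2)\ \text{ for all }v,\qquad L(x,v)\le C|v|^2\ \text{ for }|v|\le1.\tag{5}$$

*Proof.* The function $\Lambda$ is finite and smooth. By (3) it is superlinear and has positive definite Hessian. This gives the first assertions, and the supremum defining $\mathcal L$ is attained at the unique $q$ with $\lambda\nabla\Lambda(q)=v$.

We have $\nabla_v\mathcal L=q$ and $\partial_\lambda\mathcal L=-\Lambda(q)$. Writing $y=q\cdot z$, we also have $\mathcal L/\lambda=\int(ye^y-e^y+1)\,dG$. The inequality $e^y(2-y)\le e$ gives $|\Lambda(q)|\le1+\mathcal L/\lambda$. Superlinearity gives $|q|\le C(1+|\Lambda(q)|)$. So $\log(1+\mathcal L)$ has bounded gradient.

If $G$ has mean zero, then $\mathcal L(\lambda,\cdot)$ has a nondegenerate minimum, equal to $0$, at $v=0$. Convexity then gives (5). ∎

**Lemma 5.** Let $\rho$ be an environment.

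(a) Every path satisfies $F_{s'}-F_s\le C(s'-s)$ for $s<s'$. Paths on $[0,t]$ with $t\le T$ and $F_t\ge-1$ have $\int L\le C$ and stay in a fixed compact set. They satisfy $\int_s^{s'}|\dot f|\le\omega(s'-s)$ for a modulus $\omega$ with $\omega(0+)=0$. These bounds depend on $\rho$ only through an upper bound for $\rho$.

(b) Let $\rho_k\to\rho$ boundedly in $L^1(0,T;L^\infty)$. Let $f_k$ be paths on $[0,t_k]$ whose values in $\rho_k$ stay above $-o(1)$. Then a subsequence converges to an admissible path whose final value is at least the upper limit of the final values. In particular, $\beta^+$ is attained where it is positive. Also $\beta^-_\rho\le\liminf\beta^-_{\rho_k}$.

(c) The functions $\beta^\pm$ are uniformly continuous on $[t_0,T]\times X$ for each $t_0>0$.

(d) If $f$ attains $\beta^+(t,x)$, then $F_s(f)=\beta^+(s,f(s))$ for all $s\le t$.

(e) Suppose $\beta^+(s,\cdot)=\beta^-(s,\cdot)$. If $f$ is admissible on $[0,t]$ and its value is positive on $[s,t]$, then $\beta^-(t,f(t))\ge F_t(f)$.

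*Proof.* Part (a) follows from $L\ge0$ and superlinearity. The first claim in (b) follows from (a), the Arzelà–Ascoli theorem and Tonelli's lower semicontinuity theorem for convex superlinear Lagrangians. The last claim holds because a strict path remains strict in nearby environments.

For (d), a better initial piece would raise all later values. For (e), replace the piece on $[0,s]$ by a nearly optimal strict path.

For (c), let $f$ be admissible or strict, ending at $(t,x)$ with value $a$. Extend it as a constant after time $t$. Fix $h<\min(1,t_0/2)$ and let $|t'-t|\le h$. By (a), $F_s(f)\ge a-Ch$ on $[t'-h,t']$. Put
$$w=x'-f(t'),\qquad g(s)=f(s)+h^{-1}(s-t'+h)_+\,w .$$
If $|w|\le h^2$, then (4) gives $|F_s(g)-F_s(f)|\le Ch$. Hence $\beta^\pm(t',x')\ge a-Ch$. Since $|w|\le|x-x'|+\omega(|t-t'|)$, this proves (c). ∎

## 4. Proof of Theorem 3

We condition on the initial state, and may assume $\nu_0(X)\le K^{\max u_0+1}$. Birth rates are bounded, so $\mathbb E\nu_t(X)\le K^{C_2}$ for $t\le T$.

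### The upper bound

Let $x_i(s)$, $s\le t$, be the ancestral trait path of an individual $i$ alive at time $t$. Given a deterministic step function $q(s)$ and a bounded predictable $\alpha_s$, give $i$ the weight
$$\exp\Big(\frac1\varepsilon\int^t\big[q(s)\cdot dx_i(s)-\alpha_s\,ds\big]\Big).$$
An individual at $y$ contributes to the drift of the total weight its own weight times
$$\varepsilon^{-1}\big[\rho^K_t(y)+p(y)\Lambda_K(q(t))-\alpha_t\big].\tag{6}$$
We may discard individuals, with their future descendants, by any adapted rule. If (6) is nonpositive for all retained individuals, their total weight $W$ is a nonnegative supermartingale. Then $\mathbb P(\sup W\ge a)\le\mathbb EW_{\rm initial}/a$.

**Step 1: lineages move slowly.** Fix a small $r>0$. We claim that there is $h\le r$, with $T/h$ an integer, such that w.h.p.
$$|x_i(t)-x_i(jh)|<r\quad\text{for all }j<T/h,\ t\in[jh,(j+1)h]\text{ and }i\text{ alive at }t.\tag{7}$$

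Start the weights at time $jh$. Take for $q$ plus or minus a coordinate vector, multiplied by $\sqrt n(C_2+2)/r$. Take a constant $\alpha>0$ that makes (6) nonpositive, and then $h\le1/\alpha$. A violation of (7) makes one of these finitely many supermartingales reach $K^{C_2+1}$. This has probability $O(1/K)$.

In particular, w.h.p. the population stays in a fixed compact set up to time $T$. This step uses no bound on the death rates.

**Step 2: itineraries.** Partition space into cubes of diameter $\xi\le r$. Mark a point in the closure of each cube. When the closure meets $D$, choose a point that maximises $u_0$ there.

An *itinerary* is a sequence of cubes with marked points $y_0,\dots,y_k$, where $k<T/h$, $y_0\in D$ and $|y_{j+1}-y_j|\le3r$. There are finitely many. For $t\in[kh,(k+1)h]$, let $N(t)$ count the individuals whose lineage obeys (7) and lies in the $j$-th cube at time $jh$ for each $j\le k$. By (A3) and Step 1, w.h.p. every individual is counted by some itinerary.

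Fix an itinerary. Put $v_j=(y_{j+1}-y_j)/h$ and $p_j=\sup_{B(y_j,2r)}p$. For $j<k$ let $q_j$ attain $\mathcal L(p_j,v_j)$, and let $q_k=0$. The $q_j$ are bounded independently of $\xi$. On the $j$-th time interval use
$$q=q_j,\qquad\alpha_s=\rho_s^K(y_j)+Cr+p_j\Lambda_K(q_j).$$
Since $1+\Lambda_K\ge0$, expression (6) is nonpositive on $B(y_j,2r)$. So w.h.p. the total weight of the lineages following the itinerary never exceeds $K^{u_0(y_0)+r}$.

Each counted lineage has $j$-th increment within $2\xi$ of $hv_j$. Choose $\xi$ and $\gamma$ small in terms of $r$ and $h$. Then, w.h.p. on $E_\gamma$, for all itineraries and all $t\in[kh,(k+1)h]$,
$$\varepsilon\log N(t)\le u_0(y_0)+\sum_{j<k}\Big[\int_{jh}^{(j+1)h}\rho(s,y_j)\,ds-h\mathcal L(p_j,v_j)\Big]+Cr .$$
Let $f$ be the polygonal path through the $y_j$. By Lemma 4, the right side is at most
$$F_{kh}(f)+Cr\Big(1+\int_0^{kh}L(f,\dot f)\Big).$$

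If $N(t)\ge1$ and $r$ is small, this forces $\int L\le C$, so
$$0\le\varepsilon\log N(t)\le F_{kh}(f)+Cr .$$
The same applies to every initial segment of the itinerary, because the ancestors were counted by it. With Lemma 5(a), we get $F_s(f)\ge-Cr$ for all $s\le kh$.

**Step 3: conclusion.** It follows that, w.h.p. on $E_\gamma$, the following holds at every $(t,x)$ with $\beta^K(t,x)>0$. There is a path $f$ on some $[0,s]$ with
$$|s-t|\le r,\qquad|f(s)-x|\le3r,\qquad\min F(f)\ge-Cr,\qquad\beta^K(t,x)\le F_s(f)+Cr .$$
For small $r$, every such path has $F_s(f)\le\beta^+(t,x)+\eta/2$, uniformly in $t\ge t_0$ and $x$. Otherwise, letting $r\to0$, Lemma 5(b) and (c) would give an admissible path with value above $\beta^+$. This proves the upper bound.

### The lower bound

Let $Y^\lambda$ be the walk that jumps by $\varepsilon z$, with $z\sim G_K$, at rate $\lambda/\varepsilon$.

**Lemma 6.** Let $A,A'\subset B$ be Borel sets and $0\le\lambda\le\inf_Bp$. Let $\alpha$ be predictable, with
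$$-C\le\alpha_t\le\lambda+\inf_B(b^K_t-d^K_t).$$
Suppose that, from every point of $A$, the walk $Y^\lambda$ has probability at least $\pi$ of staying in $B$ up to time $h$ and ending in $A'$. Then for each integer $m\ge1$,
$$\mathbb P\Big(\nu_s(A)\ge m,\ \ \nu_{s+h}(A')<\tfrac12m\pi K^{\int_s^{s+h}\alpha}\Big)\le\frac{CK^{Ch}}{m\pi^2}.$$
Also,
$$\mathbb P\Big(\nu_s(A)\ge m,\ \ \inf_{[s,s+h]}\nu_t(A)<\tfrac12mK^{-Ch}\Big)\le\frac{CK^{Ch}}m .$$

*Proof.* Select $m$ individuals in $A$ at time $s$. Let $\nu'$ consist of these individuals and their later descendants. Let $\phi_t(y)$ be the probability that the walk, started at $y$ at time $t$, stays in $B$ until time $s+h$ and ends in $A'$.

The function $\phi$ vanishes off $B$ and solves the backward equation on $B$. Since $\phi\ge0$ and $p\ge\lambda$ on $B$, the drift of $\int\phi_t\,d\nu'_t$ is at least $\varepsilon^{-1}\alpha_t\int\phi_t\,d\nu'_t$. Hence
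$$K^{-\int_s^t\alpha}\int\phi_t\,d\nu'_t\ge m\pi+\mathcal M_t,$$
where $\mathcal M$ is a martingale started at $0$.

We have $\phi\le1$ and $\mathbb E\nu'_t(X)\le mK^{Ch}$, so $\mathbb E\langle\mathcal M\rangle_{s+h}\le CmK^{Ch}$. Doob's inequality gives the first bound. For the second, take $\lambda=0$, $A=A'=B$ and $\alpha$ constant, so that $\phi_t=\mathbf 1_A$. ∎

**Step 1: following a strict path.** Let $f$ be strict on $[0,t]$. Put $h=t/N$, $r=\omega(h)+h$, $y_j=f(jh)$ and $v_j=(y_{j+1}-y_j)/h$. Define
$$A_j=B\Big(y_j,\frac{(j+1)h}{N+1}\Big),\qquad B_j=B(y_j,r),\qquad p_j=\inf_{B_j}p .$$

Tilt the jump intensity of $Y^{p_j}$ by $e^{q\cdot z}$, where $p_j\nabla\Lambda(q)=v_j$. Under the tilted law, $Y_s-Y_0\to sv_j$ uniformly on $[0,h]$ in probability, since the variance is $O(\varepsilon)$. The original law has density $K^{-q\cdot(Y_h-Y_0)+hp_j\Lambda_K(q)}$ with respect to the tilted one. So Lemma 6 applies to $A_j,A_{j+1},B_j$ with
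$$\pi=K^{-h\mathcal L(p_j,v_j)-o(1)},\qquad\alpha_s=\rho^K_s(y_j)-Cr .$$

Take $\gamma\le rh$. With $C$ large enough, define $a_0=u_0(y_0)-r$ and
$$a_{j+1}=a_j+\int_{jh}^{(j+1)h}\rho(s,y_j)\,ds-h\mathcal L(p_j,v_j)-Crh .$$
Jensen's inequality and Lemma 4 give
$$h\big(1+\mathcal L(p_j,v_j)\big)\le e^{Cr}\int_{jh}^{(j+1)h}\big(1+L(f,\dot f)\big).$$
Thus $a_j\ge F_{jh}(f)-Cr$, and $\max_jh\mathcal L(p_j,v_j)\to0$ as $N\to\infty$.

By Lemma 6, the probability that $E_\gamma$ occurs, $\nu_{jh}(A_j)\ge K^{a_j}$ and $\nu_{(j+1)h}(A_{j+1})<K^{a_{j+1}}$ is at most
$$K^{-a_j+Ch+2h\mathcal L(p_j,v_j)+o(1)}.$$
Since $\min F(f)>0$, this tends to 0 for each large fixed $N$. Assumption (A3) starts the induction. We conclude that for $0<a<\beta^-(t,x)$ and any ball $U$ centred at $x$, there is $\gamma>0$ such that
$$\nu_t(U)\ge K^a\quad\text{w.h.p. on }E_\gamma.\tag{8}$$

**Step 2: reaching a single cell.** Fix $h>0$ and let $\lambda=\inf p$. We claim that for large $K$, and every cell $Q$ whose centre is within $3h$ of $Y_0^\lambda$,
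$$\mathbb P(Y_h^\lambda\in Q)\ge K^{-Ch},\tag{9}$$
with $C$ independent of $h$.

Rescale space by $1/\varepsilon$. By (3), as long as the distance to a target point exceeds $C_3=C_1^2/c_1$, a jump reduces it by at least $c_1/2$ with probability at least $c_1$. So with probability at least $K^{-Ch}$, the jump chain comes within $C_3$ of the target in at most $Ch/\varepsilon$ steps. In case (A2)(a), aiming at the centre of $Q$ brings it into $Q$.

In case (A2)(b), write $O=B(z_0,3\varrho)$ and fix an integer $k\ge C_3/\varrho$. Aim at the centre of $Q$ minus $kz_0$. The remaining displacement $w$ to the centre then satisfies $|w/k-z_0|\le\varrho$. Make $k-1$ jumps in $B(w/k,\varrho/k)$, which has probability at least $c$. The last jump must fall in a cube of side $\ell_K/\varepsilon$ contained in $O$, which has probability $K^{-o(1)}$.

Finally, a Poisson variable of mean $\mu=\lambda h/\varepsilon$ takes each value $m\le Ch/\varepsilon$ with probability at least $e^{-\mu}(\mu/m)^m\ge K^{-C'h}$. This proves (9).

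**Step 3: conclusion.** Cover the compact set $\{\beta^-\ge\eta\}\cap([t_0,T]\times X)$ by finitely many boxes $[s+h,s+2h]\times B(y,h)$ that meet it and lie in $[t_0,T]\times X$. Take $h$ so small that $\beta^-\le\beta^-(s,y)+\eta/4$ on each box.

For a given box put $a=\beta^-(s,y)-\eta/4\ge\eta/2$. By (8), $\nu_s(B(y,h))\ge K^a$ w.h.p. on $E_\gamma$, for small $\gamma$. Let $Q$ be a cell meeting $B(y,h)$. Apply the first bound of Lemma 6 with $B=X$, a constant $\alpha$ and (9), and then the second bound. This gives
$$\nu_t(Q)\ge K^{a-Ch}\quad\text{for all }t\in[s+h,s+2h],$$
outside a further event of probability at most $CK^{-a+Ch}$.

There are $K^{o(1)}$ such cells. For small $h$, a union bound completes the proof of Theorem 3. ∎

## 5. The competition pressure

From now on we assume (A1)–(A4). Fix $M\ge\max(M_0,1)$ such that $R(x,I)\le-1$ for all $x$ and all $I\ge M$.

Up to any fixed time, all relevant paths and, w.h.p., all individuals stay in a fixed ball. This follows from Lemma 5(a) and (7). When $X=\mathbb R^n$ we may therefore compose the coefficients with a smooth compactly supported map that is the identity on a larger ball. So we may assume that the coefficients are bounded in $C^2$ for $I\le M+2$, and that $\inf\psi>0$.

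Let $\mathcal I$ be the set of nondecreasing left-continuous functions $(0,\infty)\to[0,M+1]$. By Helly's theorem it is compact in $L^1_{\rm loc}[0,\infty)$.

**Lemma 7.** For each $T$, w.h.p. $I^K\le M+1$ on $[0,T]$. The distance in $L^1(0,T)$ from $I^K$ to $\mathcal I$ tends to 0 in probability.

*Proof.* Write $I=I^K$ and $\mu=\nu/K$, and stop the process when $I$ exceeds $M+1$. Put
$$J=\int\psi R(\cdot,I)\,d\mu,\qquad\kappa=-\int\psi\,\partial_IR(\cdot,I)\,d\mu\in[c_0I,C].$$
A birth or death at $y$ changes $I$ by $\pm\psi(y)/K$. It changes $J$ by $\pm\psi(y)(R(y,I)-\kappa)/K+O(K^{-2})$.

Since the mean of $G_K$ tends to 0,
$$\int[\varphi(y+\varepsilon z)-\varphi(y)]\,G_K(dz)=o(\varepsilon),$$
uniformly in $y$ and in $\varphi$ bounded in $C^2$. The drifts of $I$ and $J$ are therefore
$$\varepsilon^{-1}J+o(1)\qquad\text{and}\qquad\varepsilon^{-1}\Big(\int\psi R^2d\mu-\kappa J\Big)+o(1).$$
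Both martingale parts have variance $O(1/(K\varepsilon))$. So w.h.p. both are bounded by $K^{-1/3}$, and we work on this event.

Let $\hat I,\hat J$ be $I,J$ minus their martingale parts. They are absolutely continuous, and
$$\hat I'=\varepsilon^{-1}\hat J+o(1),\qquad(\hat J_-)'\le-\varepsilon^{-1}c_0I\hat J_-+o(1),\tag{10}$$
where $\hat J_-=\max(-\hat J,0)$. When $I\ge M$ we have $J\le-M$, so $\hat I'<0$. Hence $I\le M+2K^{-1/3}$, and the process is not stopped before time $T$.

Integrating the inequality in (10) gives
$$\frac{c_0}\varepsilon\int_s^TI\hat J_-\le\hat J_-(s)+o(1).\tag{11}$$
Take $s=0$ and use $\hat J_-\le CI+K^{-1/3}$. This yields $\int_0^T\hat J_-^2\le C\varepsilon$. So $\hat J_-(s)=o(1)$ for some $s\le\sqrt\varepsilon$, and for this $s$ the left side of (11) is $o(1)$.

By (10), $(\hat I^2)'\ge-2\varepsilon^{-1}I\hat J_--o(1)$. Hence $I_{t'}^2\ge I_t^2-o(1)$, uniformly for $\sqrt\varepsilon\le t\le t'\le T$. So on $[\sqrt\varepsilon,T]$ the function $I$ is within $o(1)$ of its running maximum. ∎

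**Proof of Theorem 1(i).** By Lemma 7 we may evaluate the rates at $\min(I^K,M+1)$, so that Theorem 3 applies. For $I\in\mathcal I$ and $\rho(t,x)=R(x,I(t))$, the event $E_\gamma$ contains $\{\|I^K-I\|_{L^1(0,T)}\le c\gamma\}$. Only $K^{o(1)}$ cells are occupied, so w.h.p., for all $t\le T$,
$$cK^{\max\beta^K(t,\cdot)-1}-c/K\le I_t^K\le K^{\max\beta^K(t,\cdot)-1+o(1)}.\tag{12}$$

For each $I\in\mathcal I$ we choose $T_I\ge T$ and $\gamma_I\in(0,\eta/2)$, and consider the event
$$V_I=\{\|I^K-I\|_{L^1(0,T_I)}\le2\gamma_I\}.$$
If $I$ is a weak solution, Theorem 3 lets us choose them so that the asserted bounds hold w.h.p. on $V_I$. Otherwise we can choose them so that $\mathbb P(V_I)\to0$. There are two cases.

- Suppose $\beta_I^-(t,x)>1$ somewhere. Then Theorem 3 and (12) make $I_t^K$ larger than a positive power of $K$, w.h.p. on $V_I$. Lemma 7 excludes this.
- Suppose $I(t)>0$ and $\max\beta_I^+(t,\cdot)<1$. Then $I\ge c$ and $\beta_I^+\le1-c$ on some interval $[t-\delta,t]$. Theorem 3 and (12) make $I^K=o(1)$ on that interval, w.h.p. on $V_I$. This is incompatible with $V_I$ when $2\gamma_I<c\delta$.

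Finitely many of the sets $\{\tilde I:\|\tilde I-I\|_{L^1(0,T_I)}<\gamma_I\}$ cover $\mathcal I$. By Lemma 7, w.h.p. one of the corresponding events $V_I$ occurs. This proves (i), including existence. ∎

**Lemma 8.** Every weak solution is bounded by $M$. Let $\theta_k\to\theta$ in $C_b^2$, and let $I_k$ be a weak solution for $R+\theta_k$. Then a subsequence converges in $L^1_{\rm loc}$ to a weak solution for $R+\theta$.

*Proof.* If $I(t)>M$, all values decrease at rate at least 1 after time $t$. Then $\beta_I^+$ eventually vanishes, which contradicts the definition.

The same argument bounds the $I_k$ uniformly. So a subsequence converges to a nondecreasing left-continuous $I$. If $I(t)>0$, then $I_k(t)>0$ for large $k$. Both defining inequalities now pass to the limit by Lemma 5(b). ∎

## 6. Uniqueness

Call a nondecreasing left-continuous function $I\ge0$ *strong on* $(0,T]$ if, for all $t\in(0,T]$,
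$$\max\beta^+_I(t,\cdot)\le1,\qquad\text{and}\qquad\max\beta_I^-(t,\cdot)\ge1\ \text{ if }I(t)>0 .$$

**Lemma 9.** If $I$ is strong on $(0,T]$, then every weak solution $\tilde I$ equals $I$ on $(0,T]$.

*Proof.* Suppose not. Let $s\in[0,T)$ be the largest time such that $I=\tilde I$ on $(0,s]$. Put $\Delta(t)=\int_s^t(\tilde I-I)$. For small $\delta>0$, the maximum $m$ of $|\Delta|$ on $[s,s+\delta]$ is positive. Let it be attained at $t$.

For a path $f$ that is admissible for $I$ or for $\tilde I$,
$$F_t^I(f)-F_t^{\tilde I}(f)=\int_s^t\phi\,d\Delta,\qquad\phi=-\int_0^1\partial_IR\big(f,I+a(\tilde I-I)\big)\,da\ge c_0 .$$
The variation of $\phi$ on $(s,t]$ is at most
$$C\big[\omega(\delta)+I(s+\delta)-I(s+)+\tilde I(s+\delta)-\tilde I(s+)\big].$$
This is below $c_0/2$ for small $\delta$. Integration by parts then shows that $F^I_t(f)-F_t^{\tilde I}(f)$ has the sign of $\Delta(t)$ and absolute value at least $c_0m/2$.

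Suppose also that one of the two final values is at least $1/2$. By Lemma 5(a), both values exceed $1/2-C\delta>0$ on $[s,t]$. They coincide on $[0,s]$. So such a path is admissible for $I$ exactly when it is admissible for $\tilde I$, and likewise for strictness.

If $\Delta(t)>0$, then $\tilde I(t)>0$ by monotonicity. So some $\tilde I$-admissible path has $F_t^{\tilde I}\ge1$. It is $I$-admissible with $F_t^I>1$, which contradicts $\beta_I^+\le1$.

If $\Delta(t)<0$, then $I(t)>0$. So some $I$-strict path has $F^I_t>\max(1/2,\,1-c_0m/2)$. It is $\tilde I$-strict with $F_t^{\tilde I}>1$, which contradicts $\beta^-_{\tilde I}\le1$. ∎

**Proof of Theorem 1(ii).** A weak solution $I$ is strong up to its own time $t^*$. That time is included when it is finite, by Lemma 5(c). By Lemma 9, any other weak solution agrees with $I$ up to that time, so its $t^*$ is at least as large. By symmetry the two times are equal. Now (1) follows from part (i).

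In case (P), let $f$ be admissible on $[0,t]$ with $t\le\delta$. Put $g=f(0)+(1-\lambda)(f-f(0))$ for $\lambda\in(0,1)$. Convexity, $L(x,0)=0$ and (4) give
$$F_s(g)\ge(1-\lambda)F_s(f)+\lambda\big(\min u_0-C\delta-C\omega(\delta)\big).$$
So $g$ is strict when $\delta$ is small. Letting $\lambda\to0$ and using continuity of $\beta^-$, we obtain $t^*\ge\delta$. ∎

**Proof of Theorem 1(iii).** The constraints in (2) restate the definition of a weak solution. Let $\beta(t,x)>0$ and let $\varphi$ be $C^1$.

Suppose $\beta-\varphi$ has a local maximum at $(t,x)$. For an optimal path $f$ and small $h$, Lemma 5(d) gives
$$\int_{t-h}^t\big[\partial_t\varphi+\dot f\cdot\nabla\varphi+L(f,\dot f)-R(f,I)\big]\le0 .$$
Use $v\cdot\nabla\varphi+L(\cdot,v)\ge-p\Lambda(-\nabla\varphi)$, divide by $h$ and let $h\to0$. Since $I$ is left-continuous, $\partial_t\varphi\le R+p\Lambda(-\nabla\varphi)$ at $(t,x)$.

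Suppose $\beta-\varphi$ has a local minimum at $(t,x)$. Extend an optimal path ending at $(t-h,x-hv)$ with constant velocity $v$. The result is admissible for small $h$. This gives $\partial_t\varphi+v\cdot\nabla\varphi\ge R-L(x,v)$. Optimising over $v$ gives the reverse inequality. ∎

## 7. Proof of Theorem 2

Without competition, the gap between $\beta^-$ and $\beta^+$ can be handled by monotonicity in the initial size [3]. That argument does not apply here, because helping one subpopulation raises $I$ and harms the others. We construct instead a perturbation of the landscape that closes the gap and leaves $I$ exactly unchanged.

**Proposition 10.** Suppose $t^*<\infty$, and let $I$ be a weak solution. There are $j$ and $\delta,\lambda_0>0$ such that the following hold for $0<\lambda\le\lambda_0$. A superscript $\lambda$ refers to the growth rate $R+\lambda\chi_j$.

(a) Every weak solution for $R+\lambda\chi_j$ equals $I$ on $(0,t^*+\delta]$.

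(b) $\beta_I^{-,\lambda}\ge\beta_I^+$ on $(t^*,t^*+\delta]\times X$.

*Proof.* Set $I(0)=0$, $R^*=R(\cdot,I(t^*))$ and $\beta^\pm=\beta_I^\pm$. Let $B$ be a compact set containing all admissible paths up to time $t^*+1$. Define
$$Z=\{y\in B:\ \beta^+(t^*,y)=0,\ R^*(y)\ge0\}.$$
This set is compact. For $t^*>0$ this follows from Lemma 5(c). If $t^*=0$, we are in case (S), so $\beta^+(0,\cdot)$ is continuous.

**Step 1: an admissible path with positive final value does not visit $Z$ before time $t^*$.**

Suppose that such a path $f$, of any duration, has $f(s)=y\in Z$ with $s<t^*$. Before time $t^*$ we have $R(y,I)\ge R^*(y)\ge0$. So following $f$ up to time $s$ and resting at $y$ until $t^*$ is admissible. Since $\beta^+(t^*,y)=0$, this forces
$$F_s(f)=0,\qquad R^*(y)=0,\qquad I=I(t^*)\ \text{ on }(s,t^*].$$
In particular $R(\cdot,I(\sigma))\le R^*$ for all $\sigma>s$.

The final value of $f$ is positive, so $f$ must leave $y$. Let $s'\ge s$ be the last time up to which it rests at $y$. Then $F_{s'}(f)=0$. Put $g(\sigma)=f(s'+\sigma)$. For all small $h>0$, the path $g$ is not constant on $[0,h]$, and
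$$\int_0^h[R^*(g)-L(g,\dot g)]\ge0 .\tag{13}$$
Hence $m=\max_{[0,h]}R^*(g)$ is positive, and
$$\int_0^h\big[L(g,\dot g)+R^*(g)_-\big]\le mh .\tag{14}$$

We build a new path, using that the growth rate equals $R^*$ throughout $(s,t^*]$.

1. Follow $f$ up to time $s$.
2. Follow $g$ to a point where $R^*=m$. The value stays nonnegative, by (13).
3. Rest there for time $(t^*-s)/2$. This gains $m(t^*-s)/2$.
4. Retrace $g$ back to $y$, with the time change $d\tau=\max(1,|\dot g|)\,d\sigma$, so that the speed is at most 1.

Consider the loss in stage 4, per unit of $\sigma$. By (5), it is at most $CL(g,\dot g)+R^*(g)_-$ where $|\dot g|\le1$. Elsewhere it is at most $C|\dot g|\le CL(g,\dot g)$. By (14), stage 4 loses at most $Cmh$ and lasts at most $h+Cmh$.

For small $h$, the new path is therefore admissible and returns to $y$ before $t^*$ with positive value. Resting at $y$ then gives $\beta^+(t^*,y)>0$, a contradiction.

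**Step 2: proof of (a).**

We claim that there is $r\in(0,1)$ with the following property. Every path on $[0,t]$ with
$$t\le t^*+r,\qquad\min F\ge-r,\qquad F_t\ge1/4\tag{15}$$
stays at distance more than $r$ from $Z$.

Otherwise Lemma 5(b) gives an admissible path that meets $Z$, with $t\le t^*$ and $F_t\ge1/4$. By Step 1 it can meet $Z$ only at time $t=t^*$. This is impossible, because $\beta^+(t^*,\cdot)=0$ on $Z$.

Choose $\chi_j$ equal to 1 within distance $r/2$ of $Z$, and supported within distance $r$ of $Z$. If $Z$ is empty, take $\chi_j=0$. Choose $\lambda_0$ with $\lambda_0(t^*+1)\le\min(r,1/4)$. By Lemma 5(a) and (e), for small $\delta\le r$,
$$\beta^+(t,x)=\beta^-(t,x)\quad\text{whenever }t\le t^*+\delta\text{ and }\beta^+(t,x)\ge1/2 .\tag{16}$$

Let $t\le t^*+\delta$. Take a path that is admissible for the perturbed rate, with perturbed final value at least $1/2$. Its unperturbed values satisfy (15). So it avoids the support of $\chi_j$, and the perturbation does not affect it. With (16) and $\beta^-\le1$, this gives $\beta_I^{+,\lambda}(t,\cdot)\le1$.

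If $I(t)>0$, then (16) also gives
$$\max\beta_I^{-,\lambda}(t,\cdot)\ge\max\beta^-(t,\cdot)\ge1 .$$
Thus $I$ is strong for $R+\lambda\chi_j$ on $(0,t^*+\delta]$. Lemma 9 proves (a).

**Step 3: proof of (b).**

Decrease $\delta$ so that $\omega(2\delta)\le r/8$ and so that the following holds. If $s\in[t^*,t^*+\delta]$, $y\in B$, $\beta^+(s,y)=0$ and $R^*(y)\ge0$, then $y$ is within $r/8$ of $Z$. This is possible by compactness and continuity of $\beta^+$. When $t^*=0$, use instead the bound $\beta^+(s,y)\ge\beta^+(0,y)-Cs$ given by resting paths.

Let $t\in(t^*,t^*+\delta]$, and let $f$ attain $\beta^+(t,x)>0$. If $F(f)>0$ on $[t^*,t]$, then Lemma 5(e) gives (b) at $(t,x)$.

Otherwise $F_s(f)=0$ for some $s\in[t^*,t)$. Then $\beta^+(s,f(s))=0$, by Lemma 5(d). Also $R^*(f(s))\ge0$, since otherwise the value would become negative just after $s$. Hence $f$ stays within $r/4$ of $Z$ on $[s_0,t]$, where $s_0=(t^*-\delta)_+$. There are two cases.

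*Case 1: $F_{s_1}(f)>0$ for some $s_1\in[s_0,t^*]$.* Replace $f$ on $[0,s_1]$ by a strict path with the same endpoint and value at least $F_{s_1}(f)-\eta$. At each time $\sigma\in[s_1,t]$, the perturbed value of the new path is at least
$$F_\sigma(f)+\lambda(\sigma-s_1)-\eta .$$
For small $\eta$ this is positive throughout $[s_1,t]$, and at least $F_t(f)$ at time $t$. This proves (b) at $(t,x)$.

*Case 2: $F(f)=0$ on $[s_0,t^*]$.* We claim that there are arbitrarily small vectors $w$, and corresponding times $s_2\in[s_0,t^*]$, with
$$\beta^-(s_2,f(s_2)+w)>0 .$$
If $t^*=0$, this holds because $D$ is the support of $u_0$.

If $t^*>0$, then $R(f,I)=L(f,\dot f)$ a.e. on $[s_0,t^*]$. Were $f$ constant there, its position would lie in $Z$, contradicting Step 1. So $R(f(s_1),I(s_1))>0$ at some continuity point $s_1\in(s_0,t^*)$ of $I$. Resting at $f(s_1)$ shows that
$$\beta^-(s_2,f(s_1))=\beta^+(s_2,f(s_1))>0$$
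for all $s_2$ slightly larger than $s_1$. Taking $w=f(s_1)-f(s_2)$ proves the claim.

Now take a strict path to $(s_2,f(s_2)+w)$ and continue along $f+w$. For small $w$ we have $\chi_j=1$ along this continuation. Since $F_{s_2}(f)=0$ and $f$ is admissible, $\int_{s_2}^\sigma L(f,\dot f)\le C(\sigma-s_2)$. By (4), the perturbed gain on $[s_2,\sigma]$ is at least
$$F_\sigma(f)+(\lambda-C|w|)(\sigma-s_2).$$
For small $w$ this is at least $F_\sigma(f)\ge0$. Hence $\beta_I^{-,\lambda}(t,x+w)\ge\beta^+(t,x)$. Letting $w\to0$ proves (b). ∎

**Proof of Theorem 2(i).** For $t>0$ and $x\in X$, let $m_{t,x}(\theta)$ be the infimum of $\beta_I^-(t,x)$, computed with $R+\theta$, over all weak solutions $I$ for $R+\theta$. By Lemmas 5(b) and 8, $m_{t,x}$ is lower semicontinuous on $C^k_b$.

For each $j$ and rational $t>0$, $x$, $a$, $\lambda_0>0$, consider
$$\mathcal N=\big\{\theta:\ m_{t,x}(\theta)\le a<m_{t,x}(\theta+\lambda\chi_j)\ \text{ for all }\lambda\in(0,\lambda_0]\big\}.$$

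Suppose $t^*<\infty$ for $R+\theta$, and apply Proposition 10. By the definition of $t^*$ and continuity, there are rational $t\in(t^*,t^*+\delta)$, $x$ and $a$ with $\beta_I^-(t,x)<a<\beta_I^+(t,x)$. Parts (a) and (b) then show that $\theta$ lies in one of the countably many sets $\mathcal N$.

Each $\mathcal N$ is contained in the boundary of the closed set $\{m_{t,x}\le a\}$, so it is nowhere dense. This proves meagreness.

Each $\mathcal N$ is Borel. Indeed, for each integer $l$, the condition that $m_{t,x}(\theta+\lambda\chi_j)>a$ for all $\lambda\in[1/l,\lambda_0]$ defines an open set. Moreover, $\theta$ and $\theta+\lambda\chi_j$ cannot both lie in $\mathcal N$ when $0<\lambda\le\lambda_0$. So, given the $\xi_i$ with $i\ne j$, only countably many values of $\xi_j$ put $\sum_i\xi_i\chi_i$ in $\mathcal N$. By Fubini's theorem, $\mathcal N$ has probability zero. ∎

**Proof of Theorem 2(ii).** Suppose $t^*<\infty$. There is a strict path $g$ on $[0,t^*]$. Indeed, if $I(t^*)>0$, then $\max\beta^-(t^*,\cdot)=1$. Otherwise the path resting at $x_0$ is strict. Extended as a constant, $g$ remains strict up to some time $t^*+\delta$.

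Under the hypotheses, $F_s(f)$ is concave in $f$. Let $f$ be admissible on $[0,t]$, with $t\le t^*+\delta$. For $\lambda\in(0,1)$, the path $(1-\lambda)f+\lambda g$ is strict, with final value at least $(1-\lambda)F_t(f)$. Letting $\lambda\to0$ gives $\beta^-=\beta^+$ up to time $t^*+\delta$, a contradiction. ∎

## 8. Two examples

Take $X=\mathbb R$, $p=\psi=1$ and $G_K=G$ standard Gaussian. Let $R=\theta(x)-I$, with $\theta$ smooth and bounded. Start from $\lfloor K^a\rfloor$ individuals at $0$, where $0<a\le1$.

Let $x_1>0$. Suppose that $R(x,I(t))\le-\Lambda(q(x))$ for all $t$ and all $x\le x_1$, where $q\ge0$ is continuous. We have $L\ge0$ and $L\ge q(f)\dot f-\Lambda(q(f))$. So, until a path reaches $x_1$,
$$F_t(f)\le\min\Big(a,\ a-\int_0^{f(t)}q\Big).\tag{17}$$

**The threshold changes the macroscopic dynamics.** Let $a=1$ and $\theta(0)>0$. Let $\theta=\theta(0)-\Lambda(q)$ on $(-\infty,x_1]$, with $\int_0^{x_1}q>1$. By (17), the constant $I=\theta(0)$ is strong for all times. By Lemma 9 and Theorem 1(i), $I^K\to\theta(0)$ in $L^1_{\rm loc}$ in probability, however large $\theta$ is beyond $x_1$.

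Without the threshold, this constant cannot be a solution if $\sup\theta>\theta(0)$. A path could then cross the valley and eventually exceed the value 1.

**Convergence can fail for exceptional data.** Let $\theta$ be nondecreasing, with $\theta(x)=x-x_1$ on $[0,2x_1]$. Define $q\ge0$ by $\Lambda(q)=-\theta$ on $(-\infty,x_1]$. Choose $x_1$ so small that $a^*=\int_0^{x_1}q<1$.

First let $a>a^*$, and compute values with $I=0$. The solution of $\dot f=\Lambda'(q(f))$, $f(0)=0$, reaches $x_1$ in finite time, because $\Lambda'(q(x))\sim\sqrt{2(x_1-x)}$. Its value decreases to $a-a^*>0$. Continue along $x_1+\mu s^2$ for $0\le s\le1$. By (5), this loses no value when $\mu>0$ is small. Then rest, gaining value at rate $\mu$. This strict path exceeds the value 1 by a time $T$ that does not depend on $a$.

Hence every weak solution has $I(T)>0$. By Lemma 8, $\int_T^{T+1}I\ge c(a)>0$ for all weak solutions. Put $S_K=\sup_{[T,T+1]\times X}\beta^K$. Theorem 1(i), Lemma 7 and (12) give $S_K\to1$ in probability.

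Now let $a<a^*$. Then (17) gives $\beta_I^+\le a$ for every $I\ge0$. So $S_K\le a^*$ w.h.p.

Finally, start from $\lfloor K^{a_K}\rfloor$ individuals, where $a_K\to a^*$ from above for even $K$ and from below for odd $K$. Assumptions (A1)–(A4) hold with $u_0=a^*$. By a diagonal argument, if $a_K$ converges slowly enough, then $S_K\to1$ along even $K$, while $S_K\le a^*$ w.h.p. along odd $K$. Thus $\beta^K$ does not converge, and the exceptional set in Theorem 2(i) cannot be removed.
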